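# Mapping spaces and homology isomorphisms: a sharp bound on the number of suspensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuhn proved that Map(K,X) sends an E₊-isomorphism in either variable to a map that is injective in E-homology, provided X is sufficiently connected and is an e(K)-fold suspension. The invariant e(K) can be almost twice the dimension d of K. We show that if E is p-local and K is (b−1)-connected, then d+(d−b)/(p−1) suspensions suffice, with no further hypothesis on X. We also show that this bound is sharp. The proof gives a p-local stable splitting of Map(K,X) in the same range. Finally, we remove the connectivity hypothesis from Kuhn's original theorem for all E and all connected K.

## 1. Introduction

Spaces are pointed and of CW type, and Map denotes the pointed mapping space. Throughout, $K$ is a finite complex and $E$ is a spectrum. Call the pair $(K,X)$ **$E$-monic** if both of the following hold.

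1. For every $E_*$-isomorphism $f:X\to Y$, the map $\mathrm{Map}(K,X)\to \mathrm{Map}(K,Y)$ is injective on $E_*$.
2. For every $E_*$-isomorphism $g:L\to K$, the map $\mathrm{Map}(K,X)\to \mathrm{Map}(L,X)$ is injective on $E_*$.

### Previous results

Let $e(K)$ be the least dimension of a compact parallelizable manifold $M$ having a subcomplex $A$ with $K\simeq M/A$.

**Theorem (Kuhn [K1]).** *Suppose $K$ is equivalent to a $d$-dimensional complex. If $X$ is an $e(K)$-fold suspension and is $d$-connected, then $(K,X)$ is $E$-monic for every $E$.*

In the appendix to [K1], Arone and Kuhn show that $e(K)\le 2d-b+1$ when $K$ is $(b-1)$-connected. They compute $e(K)=2d-b$ for the projective planes.

The suspension hypothesis comes from the configuration space model and stable splitting of McDuff and Bödigheimer [Mc, Bö]. Later extensions of that splitting to non-parallelizable manifolds [MT, Ba] concern section spaces twisted by the tangent bundle. The analogue of Kuhn's theorem for infinite loop spaces is treated in [K2]. I know of no improvement of either hypothesis in the theorem above.

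### New results

Let $0\le b\le d$, and let $K$ be a $(b-1)$-connected finite complex of dimension at most $d$. For $b=0$ there is no connectivity condition.

**Theorem A.** *Let $p$ be a prime, and suppose every prime less than $p$ acts invertibly on $E$. For example, $E$ may be any $p$-local spectrum, or any spectrum at all if $p=2$. If*
$$(p-1)(s-d)\ \ge\ d-b, \tag{$*$}$$
*then $(K,\Sigma^sZ)$ is $E$-monic for every space $Z$.*

The table compares the numbers of suspensions required.

| $K$ | Kuhn: $e(K)$ | Theorem A, $p=3$ | Theorem A, $p$ large |
|---|---|---|---|
| $\mathbb{HP}^2$ | 12 | 10 | 9 |
| Cayley plane | 24 | 20 | 17 |
| $\mathbb{CP}^n$, $n=2^k\ge2$ | $\ge 4n-2$ | $3n-1$ | $2n+1$ |

There is a gain even when the attaching maps are $p$-primary. For $p$ odd and $K=S^3\cup_{\alpha_1}e^{2p+1}$, one has $e(K)=2p+4$ by [K1], whereas Theorem A needs $2p+3$.

Theorem A comes from a splitting theorem in which only one suspension is assumed. Write $\mathbb D$ for the Spanier–Whitehead dual, and $K^{(r)}$ for $K^{\wedge r}$ modulo the fat diagonal.

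**Theorem B.** *Let $T$ be an $(m-1)$-connected suspension of dimension at most $m'$, where*
$$m>d\qquad\text{and}\qquad m'-b\le p(m-d).$$
*Let $X=T\wedge Z$, with $Z$ arbitrary. Then there is a $p$-local equivalence*
$$\Sigma^\infty \mathrm{Map}(K,X)\ \simeq\ \bigvee_{r\ge1}\big(\mathbb DK^{(r)}\wedge X^{\wedge r}\big)_{h\Sigma_r}.$$
*Moreover, $(K,X)$ is $E$-monic for every $E$ as in Theorem A.*

**Theorem C (sharpness).**

(i) *For every prime $p$, Theorem A becomes false if the right side of $(*)$ is replaced by $d-b-1$. If $1\le h\le3$ and $p>2h$, there is a counterexample to both (1) and (2) with*
$$E=K(h),\qquad X=S^s,\qquad d-b=2p^h-1,\qquad s-d=\frac{2(p^h-1)}{p-1}.$$

(ii) *Let $K=\mathbb{CP}^n$ with $n=p^k$, so that $b=2$ and $d=2n$. For $s>d$, the splitting of Theorem B holds for $X=S^s$ if and only if $(*)$ holds.*

**Theorem D.** *If $K$ is connected and $s\ge e(K)$, then $(K,\Sigma^sZ)$ is $E$-monic for every $E$ and every $Z$.*

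For example, if $f:S^n\to Y$ is an $E_*$-isomorphism, then $\Omega^nf$ is injective on $E_*$. Kuhn's connectivity hypothesis excludes this case.

Thus, for connected $K$ and $p$-local $E$, Kuhn's two hypotheses can be replaced by the single hypothesis that $X$ is an $s$-fold suspension with
$$s\ \ge\ \min\Big\{e(K),\ d+\frac{d-b}{p-1}\Big\}.$$
Sharpness refers to $(*)$ as a uniform inequality. A particular $K$ may need fewer suspensions. At $p=2$ the bound $2d-b$ is of the same size as the known bounds on $e(K)$, so the main gain from Theorem A is at odd primes.

### Method

As in [K1], homology classes are detected in the Goodwillie tower. The new point is how the tower is split. It suffices to split off the *linear* stage, naturally in small open subsets of $K$. The obstructions in degrees $2,\dots,p-1$ vanish by an eigenvalue argument, and the remaining one vanishes for dimension reasons.

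The passage from the linear stage to all stages is modelled on the factorization homology of free algebras, as used in [Ba]. It requires no manifold structure.

## 2. The Goodwillie tower

Limits and colimits of spectra are homotopical. Diagrams of spectra are objects of the relevant stable functor ∞-category. A spectrum is *$k$-connective* if $\pi_i=0$ for $i<k$.

Put $F_K(X)=\Sigma^\infty\mathrm{Map}(K,X)$. Let $P_rF_K$ be its Goodwillie tower [G], with layers $D_rF_K$. On spectrum-valued functors, $P_r$ commutes with colimits and finite limits. We use the following results of Goodwillie, Arone and Ahearn–Kuhn; see [A] and [AK, §1].

**(T1)** There is an equivalence $D_rF_K(X)\simeq(\mathbb DK^{(r)}\wedge X^{\wedge r})_{h\Sigma_r}$, natural in $K$ and $X$. The map $F_K(X)\to P_1F_K(X)=\mathbb DK\wedge X$ is adjoint to evaluation.

**(T2)** If $X$ is $(\dim K)$-connected, the connectivity of $F_K(X)\to P_rF_K(X)$ tends to infinity with $r$.

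**(T3)** The functor $F_{K_1}\wedge\dots\wedge F_{K_r}$ has trivial $P_{r-1}$. Its $r$-th approximation is the map to $P_1F_{K_1}\wedge\dots\wedge P_1F_{K_r}$.

The next lemma is the argument of [K1], where its second part is credited to Bousfield.

**Lemma 2.1.** *If the maps $E_*F_K(X)\to E_*P_rF_K(X)$, $r\ge1$, are jointly injective, then (1) holds. Moreover, (1) always implies (2).*

*Proof.* By (T1) and induction on $r$, the functor $P_rF_K$ preserves $E_*$-isomorphisms. So a class killed by $F_K(f)$ vanishes in every $E_*P_rF_K(X)$. This proves the first claim.

For the second, let $X\to X_E$ be Bousfield's $E_*$-localization of the space $X$ [Bo]. Consider the composite
$$\mathrm{Map}(K,X)\to\mathrm{Map}(K,X_E)\xrightarrow{\ \simeq\ }\mathrm{Map}(L,X_E).$$
It is injective on $E_*$ by (1), and it factors through $\mathrm{Map}(L,X)$. ∎

## 3. A local model for K

We write $U^+$ for the one-point compactification of $U$. An open inclusion $U\subset V$ gives a collapse map $V^+\to U^+$. Hence $\mathbb DU^+$ and $F_{U^+}$ are covariant in $U$.

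### The space M

Replace $K$ by a simplicial complex of dimension at most $d$, with vertices $1,\dots,N$ and with a vertex as basepoint. Radial projection identifies it with
$$P=\{x\in[0,1]^N:\ \max_i x_i=1,\ \{i:x_i>0\}\text{ is a simplex}\}.$$
This is a subcomplex of the cube.

If $b=0$, let $Q$ be the basepoint. If $b\ge1$, let $Q$ be the cubical $(b-1)$-skeleton of $P$. In the latter case $Q\to P$ is nullhomotopic, so $P/Q\simeq P\vee\Sigma Q$.

Put $M=P\setminus Q$. In both cases:

* $K$ is a homotopy retract of $M^+=P/Q$;
* $M$ is a union of open faces of the cube, each of dimension between $b$ and $d$.

### Boxes

A *box* is a product $C=\prod I_i$ of nonempty, relatively open intervals $I_i\subsetneq[0,1]$. Its *type* is the open face $\sigma(C)=\prod J_i$, where
$$J_i=\begin{cases}\{0\}&\text{if }0\in I_i,\\ \{1\}&\text{if }1\in I_i,\\ (0,1)&\text{otherwise.}\end{cases}$$
The box meets an open face $\tau$ exactly when $\sigma(C)\subset\bar\tau$. In that case $C\cap\tau$ is an open cell of dimension $\dim\tau$.

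Let $\mathcal B$ be the poset of boxes whose type is contained in $M$, ordered by inclusion. Every point of a face $\tau\subset M$ lies in arbitrarily small boxes of type $\tau$.

For $C\in\mathcal B$, put $U_C=C\cap M=C\cap P$. Then $U_C^+=P/(P\setminus C)$ is a finite complex of dimension at most $d$.

**Lemma 3.1.** *If $C\subset C'$ have the same type, then $U_{C'}^+\to U_C^+$ is a homotopy equivalence.*

*Proof.* The increasing affine bijections $I_i'\to I_i$ give a face-preserving homeomorphism $U_{C'}\to U_C$. Compose it with the inclusion into $U_{C'}$. By linear interpolation, the composite is isotopic to the identity through open embeddings. Now pass to collapse maps. ∎

### Two tools

**Filtration by faces.** Let $V\subset M^r$ be an open set whose complement in $P^r$ is a polyhedron. Let $V_j$ be the part of $V$ lying in open faces of dimension at least $j$. There are cofibre sequences
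$$\bigvee_{\dim\tau=j}(V\cap\tau)^+\longrightarrow V_j^+\longrightarrow V_{j+1}^+ .$$
So $\mathbb DV^+$ has a finite filtration, natural in $V$. Its quotients are sums of the spectra $\mathbb D(V\cap\tau)^+$, for open faces $\tau\subset M^r$.

**Covering.** Let $O\subset\mathbb R^n$ be a bounded open set. Let $\{O_a\}$ be an order-preserving family of open subsets of $O$, indexed by a poset. Assume that all these sets have polyhedral complements. Assume also that for each $x\in O$, the poset $\{a:x\in O_a\}$ is nonempty and downward directed. Then
$$\operatorname*{colim}_a\mathbb DO_a^+\ \xrightarrow{\ \simeq\ }\ \mathbb DO^+. \tag{3.2}$$

Indeed, $\operatorname{hocolim}O_a\simeq O$ by [L, Theorem A.3.1]. Spanier–Whitehead duality gives $\mathbb DO^+\simeq\Sigma^{-n}\Sigma^\infty_+O$, naturally for open inclusions.

### A vanishing lemma

Call a diagram of spectra on $\mathcal B$ *constructible* if it sends inclusions of boxes of the same type to equivalences.

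**Lemma 3.3.** *Let $G$ be a constructible diagram of $k$-connective spectra. Let $T$ be a complex of dimension at most $m'$, where $m'-b<k$. Then every map of diagrams from $C\mapsto \mathbb DU_C^+\wedge T$ to $G$ is null.*

*Proof.* For an open face $\tau\subset M$, put $W_\tau(C)=\mathbb D(C\cap\tau)^+$. By the filtration by faces, it suffices to show that every map $W_\tau\wedge T\to G$ is null.

Let $\mathcal B_\tau\subset\mathcal B$ consist of the boxes of type $\tau$. For $C\in\mathcal B$, apply (3.2) to $O=C\cap\tau$. This gives
$$\operatorname*{colim}_{C'\in\mathcal B_\tau,\ C'\subset C}W_\tau(C')\simeq W_\tau(C).$$
Both sides vanish if $C\cap\tau$ is empty. Thus $W_\tau$ is the left Kan extension of its restriction to $\mathcal B_\tau$. Maps out of $W_\tau\wedge T$ can therefore be computed on $\mathcal B_\tau$.

The poset $\mathcal B_\tau$ has a greatest element $C_\tau$, whose factors are $[0,1)$, $(0,1]$ or $(0,1)$. Both $W_\tau$ and $G$ send all arrows of $\mathcal B_\tau$ to equivalences. So the group of maps is
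$$\big[\Sigma^{-\dim\tau}\Sigma^\infty T,\ G(C_\tau)\big].$$
The source has dimension at most $m'-b<k$, so this group is zero. ∎

## 4. Proofs of Theorems A and B

In the next two propositions, all spectra are localized at $p$. We abbreviate $F_{U_C^+}$ to $F_C$.

**Proposition 4.1.** *Let $X=T\wedge Z$ be as in Theorem B. Then the map of $\mathcal B$-diagrams $F_C(X)\to P_1F_C(X)$ has a section.*

*Proof.* First take $X=T$. Write $F$, $P_r$ and $D_r$ for the corresponding $\mathcal B$-diagrams. They are constructible by Lemma 3.1.

*Step 1: $P_{p-1}\to P_1$ has a section.* There is nothing to prove if $p=2$. Otherwise, choose an integer $k$ that is a primitive root modulo $p$. The degree $k$ map on the suspension coordinate of $T$ induces an endomorphism $\psi$ of the tower of diagrams.

On $P_1=\mathbb DU_C^+\wedge T$, we have $\psi\simeq k$ as maps of diagrams.

For $2\le r\le p-1$, the order of $\Sigma_r$ is invertible. By (T1), $\pi_*D_r$ is the group of $\Sigma_r$-coinvariants of $\pi_*(\mathbb D(U_C^+)^{(r)}\wedge T^{\wedge r})$. So $\psi$ acts on it by $k^r$. The number $k^r-k=k(k^{r-1}-1)$ is a unit modulo $p$. Hence $\psi-k$ is an equivalence on each such $D_r$, and therefore on the fibre $H$ of $P_{p-1}\to P_1$.

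The connecting map $\delta:P_1\to\Sigma H$ satisfies
$$(\psi-k)\,\delta\simeq\delta\,(\psi-k)\simeq0.$$
So $\delta$ is null, and the section exists.

*Step 2: the section lifts to $F$.* Let $G$ be the fibre of $F\to P_{p-1}$. By (T1), each $D_r$ is objectwise $r(m-d)$-connective. Since $m>d$, (T2) applies and shows that $G$ is objectwise $p(m-d)$-connective.

The obstruction to lifting is the composite $P_1\to P_{p-1}\to\Sigma G$. It is null by Lemma 3.3, because $m'-b<p(m-d)+1$.

*Step 3: general $Z$.* Smash the section with $Z$, and compose with the assembly map $F_C(T)\wedge Z\to F_C(T\wedge Z)$. Assembly commutes with evaluation. So the result is a section of the map to $\mathbb DU_C^+\wedge T\wedge Z$. ∎

**Proposition 4.2.** *Let $X$ be a space for which $F_C(X)\to P_1F_C(X)$ has a section as a map of $\mathcal B$-diagrams. Then for every $r\ge1$, the map $D_rF_{M^+}(X)\to P_rF_{M^+}(X)$ lifts to $F_{M^+}(X)$.*

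*Proof.* Let $\mathcal B_r$ be the poset of ordered $r$-tuples of pairwise disjoint boxes in $\mathcal B$. It carries an action of $\Sigma_r$. Define a functor from $\mathcal B$-diagrams to spectra by
$$S_r(H)=\Big(\operatorname*{colim}_{\mathcal B_r}\,H(C_1)\wedge\dots\wedge H(C_r)\Big)_{h\Sigma_r}.$$
Let $G$ be the functor on spaces given by $G(Y)=S_r\big(C\mapsto F_C(Y)\big)$.

*Step 1: $G(X)\to P_rG(X)$ has a section.* By (T3), $P_{r-1}G\simeq0$ and
$$D_rG(Y)=P_rG(Y)=S_r\big(C\mapsto P_1F_C(Y)\big).$$
Applying $S_r$ to the given section produces the required section.

*Step 2: a map $\mu:G\to F_{M^+}$.* For a tuple in $\mathcal B_r$, write $U_i=U_{C_i}$ and $V=U_1\sqcup\dots\sqcup U_r$. Consider the $r$-cube
$$I\longmapsto F_{\bigvee_{i\in I}U_i^+},\qquad I\subset\{1,\dots,r\}, \tag{4.3}$$
whose arrows are restriction maps. The functor $\Sigma^\infty_+\mathrm{Map}(-,Y)$ takes wedges to smash products. Hence the total fibre of (4.3) is $F_{C_1}\wedge\dots\wedge F_{C_r}$. We obtain maps
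$$F_{C_1}\wedge\dots\wedge F_{C_r}\longrightarrow F_{V^+}\longrightarrow F_{M^+}.$$
They are natural in the tuple and compatible with permutations. So they assemble to a map $\mu:G\to F_{M^+}$.

*Step 3: $D_r\mu$ is an equivalence.* We have $(V^+)^{(r)}=\mathrm{Conf}_r(V)^+$, where $\mathrm{Conf}_r$ is the ordered configuration space. The space $\mathrm{Conf}_r(V)$ is a disjoint union indexed by the functions $\{1,\dots,r\}\to\{1,\dots,r\}$ that record which $U_i$ contains each point.

Apply $D_r$ to (4.3) and use (T1). Restriction to $I$ becomes projection onto the summands indexed by functions with values in $I$. The total fibre therefore consists of the summands indexed by bijections, and $\Sigma_r$ permutes these freely and transitively. It follows that $D_r\mu(Y)$ is obtained by applying $(-\wedge Y^{\wedge r})_{h\Sigma_r}$ to the equivariant map
$$\operatorname*{colim}_{\mathcal B_r}\mathbb D(U_1\times\dots\times U_r)^+\longrightarrow\mathbb D\,\mathrm{Conf}_r(M)^+ \tag{4.4}$$
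induced by the open inclusions.

To see that (4.4) is an equivalence, filter both sides by the faces of $M^r$. For each face $\tau$, apply (3.2) to $O=\tau\cap\mathrm{Conf}_r(M)$ and its subsets $\tau\cap(C_1\times\dots\times C_r)$. The hypothesis of (3.2) holds because distinct points have arbitrarily small disjoint box neighbourhoods.

*Step 4: the lift.* Take the composite
$$D_rF_{M^+}(X)\xrightarrow{(D_r\mu)^{-1}}P_rG(X)\longrightarrow G(X)\xrightarrow{\ \mu\ }F_{M^+}(X).$$
By naturality of $P_r$, its projection to $P_rF_{M^+}(X)$ is the inclusion of the layer. ∎

**Proof of Theorem B.** Work $p$-locally. The two propositions give lifts for $M^+$. Since $F_K$ is a retract of $F_{M^+}$, we obtain maps
$$\lambda_r:D_rF_K(X)\to F_K(X)$$
lifting the maps $D_rF_K(X)\to P_rF_K(X)$. By induction on $n$, the composite
$$\bigvee_{r\le n}D_rF_K(X)\xrightarrow{(\lambda_r)}F_K(X)\longrightarrow P_nF_K(X) \tag{4.5}$$
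is an equivalence.

The space $X$ is $d$-connected. So $D_rF_K(X)$ is $r$-connective, and (T2) applies. It follows that $\bigvee_rD_rF_K(X)\to F_K(X)$ is an equivalence. This is the asserted splitting.

If $E$ is $p$-local, every class in $E_*F_K(X)$ comes from a finite subwedge. By (4.5) and Lemma 2.1, $(K,X)$ is $E$-monic.

For the remaining $E$, check injectivity after localizing at each prime $\ell$. If $\ell\ge p$, the hypotheses of Theorem B hold with $\ell$ in place of $p$. If $\ell<p$, then $E_{(\ell)}$ is rational, and hence $p$-local. ∎

**Proof of Theorem A.** Inequality $(*)$ implies $s\ge d$. If $s>d$, apply Theorem B with $T=S^s$. Its hypothesis $s-b\le p(s-d)$ is exactly $(*)$.

If $s=d$, then $b=d$, so $K$ is equivalent to a wedge of $d$-spheres. For $d=0$, $\mathrm{Map}(K,X)$ is a finite power of $X$, and (1) is immediate. For $d\ge1$, apply Theorem D, which is proved independently in §6. ∎

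## 5. Sharpness

### Proof of Theorem C(i)

For any prime $p$, take $K=S^{d-1}\cup_pe^d$ with $d\ge 3$, together with $X=S^d$ and $E=H\mathbb Q$. Then $*\to K$ is an $E_*$-isomorphism, but $\mathrm{Map}(K,S^d)$ has $p$ components. So (2) fails, while $(p-1)(s-d)=0=d-b-1$.

We now construct the examples in Morava K-theory. These also satisfy Kuhn's connectivity hypothesis. Fix $1\le h\le3$ and $p>2h$, and put
$$m=2(1+p+\dots+p^{h-1}),\qquad w=2p^h-1=(p-1)m+1.$$
We use three known results. Here $T(i)$ denotes the telescope of a $v_i$-self map of a finite complex of type $i$.

* **(Smith, Toda [T].)** The finite spectrum $V(h)$ exists. It has type $h+1$, its cells lie in dimensions $0$ to $\sum_{i=0}^h(2p^i-1)$, and $\pi_0V(h)=\mathbb Z/p$.
* **(Wilson [W].)** For this value of $m$, the space $B=\Omega^\infty\Sigma^mBP\langle h-1\rangle$ is a retract of $\Omega^\infty\Sigma^mBP$. Its mod $p$ homology is concentrated in even degrees.
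* **(Kuhn [K2].)** Suppose a spectrum $A'$ is $h$-connected, $\pi_{h+1}A'$ is torsion, and $T(i)_*A'=0$ for $1\le i<h$. Then $K(h)_*\Omega^\infty A'\cong\bigoplus_{r\ge0}K(h)_*\big((A'^{\wedge r})_{h\Sigma_r}\big)$.

Let $A=\Sigma^hV(h)$. It has dimension $m+w$. Let $\iota:A\to\Sigma^hH\mathbb F_p$ be its bottom Postnikov section. Let
$$\delta:\Sigma^hH\mathbb F_p\to\Sigma^mBP\langle h-1\rangle$$
be the composite of the connecting maps $BP\langle i-1\rangle\to\Sigma^{2p^i-1}BP\langle i\rangle$ for $0\le i<h$, where $BP\langle-1\rangle=H\mathbb F_p$. Up to a unit, $\delta$ pulls the bottom class back to the product $Q_{h-1}\cdots Q_0$ of Milnor primitives. Maps of this kind from Eilenberg–Mac Lane spaces to Wilson's spaces are studied in [RWY].

*Step 1: $\Omega^\infty\iota$ is a $K(h)_*$-isomorphism.* The fibre $A'$ of $\iota$ is $h$-connected and has torsion homotopy groups. For $1\le i\le h$ it is $T(i)$-acyclic and $K(i)$-acyclic, because $A$ and $H\mathbb F_p$ are. By Kuhn's result, the fibre $\Omega^\infty A'$ of $\Omega^\infty\iota$ is $K(h)$-acyclic. The claim follows.

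*Step 2: $\Omega^\infty\delta:K(\mathbb Z/p,h)\to B$ is nonzero on reduced $K(h)$-homology.* Let $x_j\in H^1((B\mathbb Z/p)^h;\mathbb F_p)$ be the standard generators, and put $y_j=\beta x_j$. Then
$$Q_{h-1}\cdots Q_0(x_1\cdots x_h)=\pm\det\big(y_j^{p^{i}}\big)_{0\le i<h,\ 1\le j\le h}\neq0.$$
So some class $z\in H_m(K(\mathbb Z/p,h);\mathbb F_p)$ has nonzero image in $H_m(B;\mathbb F_p)$.

Since $m<2p^h-1$, the class $z$ lifts to reduced connective Morava K-theory $\widetilde{k(h)}_m$. The image of this lift in $\widetilde{k(h)}_mB$ is nonzero. The Atiyah–Hirzebruch spectral sequence for $k(h)_*B$ collapses by evenness. So $k(h)_*B$ has no $v_h$-torsion, and the image remains nonzero in $K(h)_*B$.

*Step 3: a stable counterexample.* By cellular approximation, $\delta\iota$ factors through a map $j:A\to W$, where $W$ is a finite spectrum with cells in dimensions $m,\dots,m+w$. By Steps 1 and 2, $\Omega^\infty j$ is nonzero on reduced $K(h)$-homology.

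Let $q:W\to W'$ be the map to the cofibre of $j$. It is a $K(h)_*$-isomorphism, since $A$ is $K(h)$-acyclic. But $qj$ is null, so $\Omega^\infty q$ is not injective on $K(h)_*$.

*Step 4: passage to mapping spaces.* For large $a$, the map $\Sigma^a\mathbb Dq$ is the suspension spectrum of a map $g:L_0\to K_0$ of finite complexes. We may take the cells of $K_0$, other than the basepoint, to lie in dimensions $a-m-w,\dots,a-m$. The colimit over $t$ of the maps
$$\mathrm{Map}(\Sigma^tK_0,S^{a+t})\longrightarrow\mathrm{Map}(\Sigma^tL_0,S^{a+t})$$
is $\Omega^\infty q$. A sequential colimit of injections is injective, so one of these maps is not injective on $K(h)_*$.

For such a $t$, put $K=\Sigma^tK_0$, $s=a+t$, $d=s-m$ and $b=d-w$. Then (2) fails for $(K,S^s)$. By Lemma 2.1, (1) fails as well. Finally,
$$(p-1)(s-d)=(p-1)m=d-b-1.\qquad∎$$

### Proof of Theorem C(ii)

Sufficiency is Theorem B. Conversely, suppose the splitting holds. Then $\Sigma^s\mathbb D\mathbb{CP}^n$ is $p$-locally a retract of a suspension spectrum. So its mod $p$ cohomology is an unstable module.

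Put $i=(n-1)/(p-1)$, and read $\mathcal P^i$ as $Sq^{2i}$ if $p=2$. The total reduced power sends the generator $x\in H^2$ to $x+x^p$. Its inverse sends $x$ to $\sum_j(-1)^jx^{p^j}$. Hence $\chi(\mathcal P^i)x=\pm x^n$.

Dually, $\mathcal P^i$ is nonzero on the bottom class of $H^*(\Sigma^s\mathbb D\mathbb{CP}^n)$, which has degree $s-2n$. Instability forces $s-2n\ge2i$. This is $(*)$. ∎

By the appendix to [K1], $\Sigma^{e(K)}\mathbb DK$ is a suspension spectrum. So the same calculation at $p=2$ gives $e(\mathbb{CP}^n)\ge4n-2$ for $n=2^k$, as stated in the table.

## 6. Proof of Theorem D

Put $X=\Sigma^sZ$. By Lemma 2.1, it suffices to prove (1).

### Reductions

If $s>e(K)$, then $X$ is $e(K)$-connected and Kuhn's theorem applies. If $s=0$, then $K$ is contractible. So assume $K=M/A$, with $M$ a compact parallelizable manifold of dimension $s\ge1$.

Then $K$ is the finite wedge of the spaces $N^+$, where $N$ runs over the components of $M\setminus A$. No $N$ is compact, because $K$ is connected.

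The property that (1) holds for all $E$ passes from $K_1$ and $K_2$ to $K_1\vee K_2$. To see this, factor the relevant map through $\mathrm{Map}(K_1,Y)\times\mathrm{Map}(K_2,X)$. Then use the theories $E\wedge\mathrm{Map}(K_2,X)_+$ and $E\wedge\mathrm{Map}(K_1,Y)_+$, for both of which $f$ is an isomorphism. So we may assume $K=N^+$.

If $\partial N\neq\emptyset$, the top simplices of $N^+$ can be collapsed one at a time, starting from a free face in $\partial N$. Then $K$ is equivalent to a complex of dimension at most $s-1$, and Kuhn's theorem applies again.

In the remaining case, $N$ is the interior of a compact connected manifold with nonempty boundary.

### The case s ≥ 2

Let $C(N;Z)$ be the configuration space of $N$ with labels in $Z$. Let $C_r$ be its subspace of configurations of at most $r$ points. Consider the scanning map
$$C(N;Z)\to\mathrm{Map}(K,X).$$
Kuhn shows that the composite $\Sigma^\infty C_r\to P_rF_K(X)$ is an equivalence for every $Z$, connected or not [K1, §§2.4, 2.5 and 3]. As in Lemma 2.1, it follows that $\mathrm{Map}(K,f)_*$ is injective on the image of $E_*C(N;Z)$.

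For $z\in Z$, there is a self-equivalence $T_z$ of $\mathrm{Map}(K,X)$. It glues a fixed map, the scan of one point labelled $z$, onto a collar at infinity. It is compatible with the operation of adding a point labelled $z$ to a configuration.

We use McDuff's stabilization theorem ([Mc] for $Z=S^0$; see [Mi, §2.5] for general labels). For finite $Z$, it says that scanning is a homology equivalence after passing to telescopes of these maps, with each component of $Z$ used infinitely often. The map of telescopes is then an $E_*$-isomorphism too.

Let $x$ lie in the kernel of $\mathrm{Map}(K,f)_*$. It comes from $\mathrm{Map}(K,\Sigma^sZ')$ for a finite subcomplex $Z'\subset Z$. So some composite $\Theta$ of maps $T_z$ carries $x$ into the image of $E_*C(N;Z)$.

Composing the fixed collar maps with $f$ defines a self-map $\Theta'$ of $\mathrm{Map}(K,Y)$ satisfying
$$\mathrm{Map}(K,f)\circ\Theta=\Theta'\circ\mathrm{Map}(K,f).$$
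So $\Theta_*x$ also lies in the kernel. Therefore $\Theta_*x=0$, and hence $x=0$.

### The case s = 1

Here $K=S^1$, and we use the Magnus expansion. Without changing the homotopy type of $\Sigma Z$, we may assume $Z=I_+\vee Z_0$, with $I$ a set and $Z_0$ connected.

Let $\Gamma$ be the free group on $I$, and let $R=\Sigma^\infty_+\Omega\Sigma Z$. Let $u:\Sigma^\infty Z\to R$ be the canonical map, informally $z\mapsto[z]-1$.

The universal cover of $\Sigma Z$ is equivalent to $\Sigma(\Gamma_+\wedge Z_0)$. The James splitting of its loop space gives an equivalence
$$\bigvee_{k\ge0}(\Gamma^{k+1})_+\wedge\Sigma^\infty Z_0^{\wedge k}\ \xrightarrow{\ \simeq\ }\ R, \tag{6.1}$$
defined by the products $g_0\,u(z_1)\,g_1\cdots u(z_k)\,g_k$.

The ring map $\bigvee_{j\ge0}\Sigma^\infty Z^{\wedge j}\to R$ extending $u$ is natural in $Z$, and it is an equivalence for connected $Z$. It therefore induces equivalences on all $P_r$, for all $Z$ [K1, §2.5]. Goodwillie's construction of $P_r$ is lax monoidal. So the maps from $R$ to its tower are ring maps
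$$\varepsilon_r:R\to\bigvee_{j\le r}\Sigma^\infty Z^{\wedge j}$$
to the truncated tensor algebras.

For $i\in I$, let $y_i\in\pi_0\Sigma^\infty Z$ be the corresponding class. Then $\varepsilon_r$ sends the generator $i\in\Gamma$ to $1+y_i$. So it sends each element of $\Gamma$ to its truncated Magnus expansion.

Let $J$ be the augmentation ideal of $\mathbb Z[\Gamma^{k+1}]$. The Magnus expansion identifies $\mathbb Z[\Gamma^{k+1}]/J^t$ with the free abelian group on $(k+1)$-tuples of words in the $y_i$ of total length less than $t$.

Sort the summands in the target of $\varepsilon_r$ by their number $k$ of factors $Z_0$. By (6.1), $E_*\varepsilon_r$ is then the direct sum of the quotient maps
$$G_k\otimes\mathbb Z[\Gamma^{k+1}]\longrightarrow G_k\otimes\mathbb Z[\Gamma^{k+1}]/J^{r-k+1},\qquad G_k=\widetilde E_*(Z_0^{\wedge k}),$$
where the target is zero for $k>r$.

Let $x\neq0$ lie in $G_k\otimes\mathbb Z[S]$, with $S\subset\Gamma^{k+1}$ finite. Choose a prime $\ell$ such that $x$ remains nonzero after localizing at $\ell$.

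Free groups are residually finite $\ell$-groups, so $S$ injects into a finite $\ell$-group quotient of $\Gamma^{k+1}$. The mod $\ell$ augmentation ideal of that quotient is nilpotent. Hence $\mathbb F_\ell[S]\to\mathbb F_\ell[\Gamma^{k+1}]/J^t$ is injective for large $t$. It follows that
$$\mathbb Z_{(\ell)}[S]\to\mathbb Z_{(\ell)}[\Gamma^{k+1}]/J^t$$
is a split injection of free modules. So $x$ has nonzero image for large $r$.

Thus the maps $E_*\varepsilon_r$ are jointly injective, and Lemma 2.1 completes the proof. ∎
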